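\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
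\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The extrinsic holonomy Lie algebra of a submanifold\\ of at least half dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Let $f:M^m\to N^n$ be an isometric immersion into an irreducible Riemannian symmetric space. Jentsch computed the holonomy Lie algebra of $f^*TN$ for full symmetric submanifolds. We show that the pattern he found persists for arbitrary immersions with $2m\geq n$ which are not totally geodesic. This algebra has codimension one in $\hol(N)$ if $f$ is Lagrangian, and codimension two if $f$ is totally complex. Otherwise it equals $\hol(N)$, or it preserves the tangent space of a proper totally geodesic submanifold of dimension at least $m$. The statement fails for $2m=n-2$. It implies that the least codimension in which the holonomy can drop is exactly the index of $N$. For parallel immersions into any symmetric space we also obtain a closed formula which does not require fullness, and we settle the case of surfaces in four-dimensional space forms which Jentsch left open.
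\end{abstract}

\section{Introduction}
Let $N$ be a simply connected Riemannian symmetric space of dimension $n$ with curvature tensor $R$, and let $f:M\to N$ be an isometric immersion of a connected manifold of dimension $m\geq1$. We write $\bot f$ for the normal bundle, $h$ for the second fundamental form and $S$ for the shape operator. The Levi Civita connection $\nabla^N$ induces a connection on $f^*TN=TM\oplus\bot f$.

\begin{definition}[cf.~\cite{J1}]
\begin{enumerate}
\item The holonomy Lie algebra $\hol(f^*TN)$ of this connection is the \emph{extrinsic holonomy Lie algebra} of $f$.
\item $f$ is \emph{parallel} if the covariant derivative of $h$ vanishes.
\item $f$ is \emph{full} if no proper totally geodesic submanifold contains $f(M)$, and \emph{1-full} if the values of $h$ span the normal space at every point.
\end{enumerate}
\end{definition}

For parallel $f$, Jentsch~\cite[Thm.~3]{J1} expressed the holonomy Lie algebra of the second osculating bundle in terms of $R$ and $h$, and identified it with $\hol(f^*TN)$ when $f$ is full. He then went through Naitoh's list of the full symmetric submanifolds of dimension $m\geq 2$ in irreducible spaces~\cite[Thm.~6]{J1}. There $\hol(f^*TN)=\hol(N)$, except for Lagrangian submanifolds, for totally complex submanifolds of $\mathbb{H}\mathrm{P}^l$, and possibly for surfaces in four-dimensional space forms. The last case remained undecided. The later papers~\cite{J2,J3,J4}, which deal with homogeneity and classification, also assume that $f$ is parallel.

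Two other lines of work concern special submanifolds with small extrinsic holonomy. The first studies totally geodesic submanifolds. Their least positive codimension is Onishchik's \emph{index} $i(N)$~\cite{On}, which is now known for every irreducible $N$~\cite{BOR,BO}. The second studies variations of Hodge structure, whose period maps project to maps into $N$ with holonomy in the centralizer of a torus. For these there are sharp dimension bounds~\cite{CKT}; see also~\cite{CT}.

This article has three aims:
\begin{itemize}
\item to replace the hypothesis ``full and symmetric'' by the inequality $2m\geq n$, with no condition on $h$ or on the type of the holonomy (Theorems~\ref{th:main} and~\ref{th:full});
\item to find, for every irreducible $N$, the least codimension in which $\hol(f^*TN)\neq\hol(N)$ can occur (Corollary~\ref{co:index});
\item to describe $\hol(f^*TN)$ for all parallel immersions, full or not, and to decide the open case mentioned above (Theorems~\ref{th:parallel} and~\ref{th:1-full}).
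\end{itemize}

\subsection{Overview}
We fix $o\in M$ and put $\fp:=T_{f(o)}N$ and $\fk:=\hol(N)\subset\so(\fp)$. A subspace $\Sigma\subset\fp$ is \emph{curvature invariant} if $R(\Sigma,\Sigma)\Sigma\subset\Sigma$. These subspaces are the tangent spaces of the totally geodesic submanifolds through $f(o)$.

\begin{definition}
Let $N$ be irreducible.
\begin{enumerate}
\item If $N$ is Hermitian, with complex structure $J$, then $f$ is \emph{Lagrangian} if $J(TM)=\bot f$.
\item We call $N$ \emph{quaternionic} if $\fk$ has an ideal $\fq$ with a basis $I,J,K$ such that $I^2=J^2=-\Id$ and $IJ=-JI=K$. Then $\fq$ extends to a parallel subbundle $Q\subset\so(TN)$. We call $f$ \emph{totally complex} if, for some such $\fq$, the bundle $f^*Q$ locally has frames $I,J,K$ of this kind such that $I$ is $\nabla^N$-parallel, $I(TM)=TM$ and $J(TM)=\bot f$.
\end{enumerate}
\end{definition}

In both cases $2m=n$. For $n\geq8$ the parallelity of $I$ is automatic~\cite[Lemma~2.10]{Ts}. We also allow $n=4$. Then $N$ is $\mathrm{S}^4$, $\C\mathrm{P}^2$ or one of their duals, and the totally complex immersions are the superminimal surfaces belonging to $Q$.

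If $f$ is totally geodesic, then $\hol(f^*TN)$ is the span of $R(T_oM,T_oM)$. Our main result deals with all other immersions.

\begin{theorem}\label{th:main}
Let $N^n$ be irreducible and let $f:M^m\to N^n$ be any isometric immersion with $2m\geq n$ which is not totally geodesic.
\begin{enumerate}
\item If $f$ is Lagrangian, then $\hol(f^*TN)=[\fk,\fk]$.
\item If $f$ is totally complex, then $\hol(f^*TN)$ is the centralizer of $I$ in $\fk$.
\item In every other case, either $\hol(f^*TN)=\fk$, or $\hol(f^*TN)$ preserves a curvature invariant subspace $\Sigma\subset\fp$ with $m\leq\dim\Sigma<n$. If $2m>n$, then $\Sigma$ can be chosen with $\dim\Sigma>m$.
\end{enumerate}
\end{theorem}

In particular, if $2m\geq n$ and $\hol(f^*TN)$ acts irreducibly on $\fp$, then it is one of the algebras $\fk$, $[\fk,\fk]$ or the centralizer of $I$. The inclusions ``$\subset$'' in (a) and (b) are elementary and appear in~\cite[Sec.~6]{J1}. The theorem is proved in Section~\ref{s:main}, together with the following consequence.

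\begin{corollary}\label{co:index}
Let $N$ be irreducible. If $n-m<i(N)$, then $\hol(f^*TN)=\fk$. If $n-m=i(N)<n/2$, then $\hol(f^*TN)=\fk$ unless $f$ is totally geodesic.
\end{corollary}

A proper totally geodesic submanifold never has extrinsic holonomy $\fk$, so the bound $i(N)$ is optimal for every $N$. For instance, $\mathrm{E}_8/\mathrm{Spin}(16)$ has index $56$~\cite{BOR}. Hence each of its submanifolds of codimension at most $55$ has extrinsic holonomy Lie algebra $\so(16)$.

For full immersions, the second alternative in Theorem~\ref{th:main}~(c) can often be excluded:

\begin{theorem}\label{th:full}
Let $N$ be irreducible and let $f$ be full, but neither Lagrangian nor totally complex. Then $\hol(f^*TN)=\fk$ in each of the following cases:
\begin{enumerate}
\item $2m>n$, and no totally geodesic submanifold of $N$ of dimension at least $m$ is locally a Riemannian product.
\item $2m\geq n$, and $N$ has rank 1.
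\end{enumerate}
\end{theorem}

Thus in rank 1 the extrinsic holonomy Lie algebra is determined for every full immersion with $2m\geq n$. The following examples show where these results end.

\begin{example}\label{ex:sharp}
\begin{enumerate}
\item Let $f:\mathrm{S}^2\to\mathrm{S}^6$ be a full minimal immersion. Then $\hol(f^*TN)$ lies in $\fu(3)$ and acts irreducibly. Hence Theorems~\ref{th:main}~(c) and~\ref{th:full}~(b) fail for $2m=n-2$.
\item For $3\leq k\leq l$, the Grassmannian $\mathrm{G}^+_k(\R^{k+l})$ admits a full immersion of dimension $m=1+(k-1)(l-1)>n/2$ with $\hol(f^*TN)\neq\fk$. Hence in higher rank the second alternative of Theorem~\ref{th:main}~(c) is needed even for full immersions.
\end{enumerate}
\end{example}

Theorem~\ref{th:full} and Example~\ref{ex:sharp} are proved in Section~\ref{s:full}. We do not know whether Theorem~\ref{th:main}~(c) holds for $2m=n-1$, and we do not classify the algebras which occur in its second alternative.

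Now let $f$ be parallel, with $m$ and $N$ arbitrary. Put $W:=T_oM$, $U:=\spann h(W,W)$ and $V:=W\oplus U$. Then $V$ is the fibre at $o$ of the $\nabla^N$-parallel second osculating bundle $\osc f$. Let $\so(V)_+$ consist of the skew endomorphisms which preserve $W$ and $U$, and $\so(V)_-$ of those which interchange them. For $x\in W$ define $h_x\in\so(V)_-$ by $h_x(y+\nu):=h(x,y)-S_\nu x$, and put
\[
\fz:=\{\xi\in\so(V)_-\mid [\xi,h_x]=0\text{ for all }x\in W\}\;.
\]
We identify $\so(V)$ with $\Lambda^2V$ and view $R$ as a linear map $\so(V)\to\so(\fp)$.

\begin{theorem}\label{th:parallel}
Let $f$ be any parallel isometric immersion into the symmetric space $N$.
\begin{enumerate}
\item $\hol(f^*TN)=R(\fz^\bot)$, where $\fz^\bot$ is the orthogonal complement of $\fz$ in $\so(V)$.
\item Restriction to $V$ is an isomorphism $\hol(f^*TN)\to\hol(\osc f)$.
\item $\dim\fz\leq m$. If $M$ is locally irreducible, then $\dim\fz\leq2$, and $\fz=0$ unless $\dim U=m$.
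\end{enumerate}
\end{theorem}

Part~(b) removes the fullness hypothesis from~\cite[Thm.~3~(c)]{J1}. By (a) and (c), if $M$ is locally irreducible and $\dim U\neq m$, then $\hol(f^*TN)$ is simply the span of $R(V,V)$.

\begin{theorem}\label{th:1-full}
Let $N$ be irreducible and let $f$ be parallel and 1-full, of any dimension. Then $\hol(f^*TN)=\fk$ unless $f$ is Lagrangian or totally complex. A full parallel surface in $\mathrm{S}^4$ or $\mathrm{H}^4$ has extrinsic holonomy Lie algebra $\so(4)$, with one exception: the Veronese surface in $\mathrm{S}^4$, for which it is $\fu(2)$.
\end{theorem}

Full symmetric submanifolds are parallel and 1-full~\cite[Thm.~1]{J1}. So Theorems~\ref{th:main} and~\ref{th:1-full} give a uniform account of the algebras found in~\cite[Thm.~6]{J1}, and they decide Part~(c) of that theorem. Theorems~\ref{th:parallel} and~\ref{th:1-full} are proved in Section~\ref{s:parallel}.

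The idea behind Theorem~\ref{th:main} is to regard the orthogonal complement of $\hol(f^*TN)$ in $\fk$ as a space of 2-forms, all of which vanish on $TM$. To this space we apply two known tools from the theory of matrix spaces: the smallest maximally shrunk subspace (see~\cite{FSG}), and operator scaling, which goes back to King~\cite{Ki} and Gurvits~\cite{Gu} (see~\cite{GGOW}). For isotropic subspaces of alternating matrix spaces in general see~\cite{BCGQS}. We need equivariant versions of both tools and prove them in Section~\ref{s:isotropic}. The first produces a curvature invariant subspace. The second produces a parallel metric for which the 2-forms vanish on the normal spaces too, a situation which is analysed in Section~\ref{s:normal}.

\section{Isotropic subspaces}\label{s:isotropic}
Passing to the universal covering of $M$ does not change $\hol(f^*TN)$, so from now on $M$ is simply connected. Let $\T$ be the set of all $\nabla^N$-parallel displacements $\tau:T_{f(p)}N\to\fp$ along curves $f\circ c$, where $c$ runs from some $p\in M$ to $o$. Put $W_\tau:=\tau(T_pM)$. Then $f$ is totally geodesic if and only if $W_\tau$ is independent of $\tau$. Since $R$ is parallel, the Theorem of Ambrose/Singer gives
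\begin{equation}\label{eq:AS}
\hol(f^*TN)=\spann\{R(x,y)\mid x,y\in W_\tau,\ \tau\in\T\}\;.
\end{equation}

\textbf{\boldmath In the rest of this section, $N$ is irreducible, $\fh\subsetneq\fk$ is any subalgebra, and $H\subset\mathrm{SO}(\fp)$ is the connected subgroup with Lie algebra $\fh$.} A multiple of the Killing form of the isometry algebra restricts to an invariant inner product on $\fk$ with
\begin{equation}\label{eq:dual}
(R(u,v),\xi)=\pm\g{\xi u}{v}\qquad(u,v\in\fp,\ \xi\in\fk)\;,
\end{equation}
where the sign depends only on the type of $N$. Let $\fm\neq0$ be the orthogonal complement of $\fh$ in $\fk$, and let $(\xi_\alpha)$ be an orthonormal basis of $\fm$. For a subspace $X\subset\fp$, let $\fm X$ be the span of all $\xi x$ with $\xi\in\fm$ and $x\in X$.

\begin{definition}
$X$ is \emph{isotropic} if $\fm X\perp X$.
\end{definition}

By~\eqref{eq:dual}, this means $R(X,X)\subset\fh$. Hence $\hol(f^*TN)\subset\fh$ if and only if every $W_\tau$ is isotropic. Equation~\eqref{eq:dual} also shows that
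\begin{equation}\label{eq:mixed}
R(X,X^\bot)\subset\fm\qquad\text{if $X$ is $H$-invariant.}
\end{equation}

\begin{lemma}\label{le:product}
Let $X$ be curvature invariant and put $Z(X):=\{z\in X^\bot\mid R(X,z)=0\}$. Then $Z(X)$ and $X\oplus Z(X)$ are curvature invariant. If $X\neq0$ and $Z(X)\neq 0$, then the totally geodesic submanifold tangent to $X\oplus Z(X)$ is locally a Riemannian product.
\end{lemma}
\begin{proof}
Put $Z:=Z(X)$. The Bianchi identity gives $R(X,X)Z=0=R(Z,Z)X$. An element $\zeta\in R(Z,Z)$ therefore preserves $X^\bot$. It is a derivation of $R$, so $R(x,\zeta z)=[\zeta,R(x,z)]-R(\zeta x,z)=0$ for $x\in X$ and $z\in Z$. Thus $\zeta Z\subset Z$, and all assertions follow.
\end{proof}

\begin{lemma}\label{le:Sigma}
If $X\neq0$ is $H$-invariant and isotropic, then $\Sigma:=(\fm X)^\bot$ is a proper, $H$-invariant, curvature invariant subspace of $\fp$.
\end{lemma}
\begin{proof}
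$\Sigma$ is $H$-invariant and contains $X$. The space $X$ is curvature invariant, because $R(X,X)\subset\fh$. For $z\in X^\bot$ we have $R(X,z)\subset\fm$ by~\eqref{eq:mixed}, so by~\eqref{eq:dual} $R(X,z)=0$ is equivalent to $z\perp\fm X$. Hence $\Sigma=X\oplus Z(X)$, and Lemma~\ref{le:product} applies. If $\fm X=0$, then $X$ is $\fk$-invariant. This would give $X=\fp$ and $\fm=0$. So $\Sigma\neq\fp$.
\end{proof}

\begin{lemma}\label{le:shrunk}
Suppose that there is an isotropic subspace of dimension $m>n/2$. Then there is an $H$-invariant isotropic subspace $X\neq0$ with $\dim\fm X\leq n-m$. If equality holds, then $X$ is the only isotropic subspace of dimension $m$.
\end{lemma}
\begin{proof}
For a subspace $Y$ put $\delta(Y):=\dim Y-\dim\fm Y$. From $\fm(Y+Y')=\fm Y+\fm Y'$ and $\fm(Y\cap Y')\subset\fm Y\cap\fm Y'$ we get
\[
\delta(Y+Y')+\delta(Y\cap Y')\geq\delta(Y)+\delta(Y')\;.
\]
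So the subspaces which maximize $\delta$ are closed under intersection, and there is a smallest one, $X$. Being unique, it is $H$-invariant. Every isotropic $W$ of dimension $m$ has $\delta(W)\geq2m-n$. Thus $\delta(X)\geq 2m-n>0$ and $X\neq0$.

Put $X':=(\fm X)^\bot$. Since $\fm$ consists of skew maps, $\fm X'\subset X^\bot$, and therefore $\delta(X')\geq\delta(X)$. Hence $X\subset X'$, that is, $X$ is isotropic. It follows that
\[
2\dim\fm X=(\dim X+\dim\fm X)-\delta(X)\leq n-(2m-n)\;.
\]
In the case of equality, $\delta(X)=2m-n$ and $\dim X=m$. Then every isotropic subspace of dimension $m$ maximizes $\delta$, so it contains $X$.
\end{proof}

\subsection{Balanced inner products}
Let $g$ be an $H$-invariant inner product on $\fp$. For $\xi\in\fm$ define the $g$-skew endomorphism $\xi^g$ by $g(\xi^gu,v)=\g{\xi u}{v}$. The space $\fm^g$ of these endomorphisms is normalized by $H$. We call $g$ \emph{balanced} if $\sum_\alpha(\xi_\alpha^g)^2$ is a multiple of the identity. Norms of endomorphisms are Hilbert--Schmidt norms.

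\begin{lemma}\label{le:scaling}
There is an $H$-invariant isotropic subspace $X\neq0$ with $\dim\fm X\leq\dim X$, or there is a balanced inner product.
\end{lemma}
\begin{proof}
Assume that there is no such $X$. Let $\mathcal{S}$ be the space of trace-free symmetric endomorphisms which commute with $H$. For $A\in\mathcal{S}$ put
\[
\Phi(A):=\sum_\alpha|e^A\xi_\alpha e^A|^2=\sum_{\alpha,i,j}e^{2(a_i+a_j)}\g{\xi_\alpha e_i}{e_j}^2\;,
\]
where $(e_i)$ is an orthonormal eigenbasis of $A$ with eigenvalues $a_i$.

We claim that $\Phi$ is proper. Otherwise $\Phi(t_kA_k)$ stays bounded for some unit vectors $A_k\in\mathcal{S}$ and some $t_k\to\infty$. We may assume that the $A_k$ and their eigenbases converge. The limit $A\in\mathcal{S}$ is non-zero and satisfies $\g{\fm e_i}{e_j}=0$ whenever $a_i+a_j>0$. For $s\geq0$ put
\[
X_s:=\spann\{e_i\mid a_i>s\}\;,\qquad Y_s:=\spann\{e_j\mid a_j<-s\}\;.
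\]
Then $X_s$ is $H$-invariant and $\fm X_s\subset Y_s$, so $X_s$ is isotropic. By assumption, $\dim X_s<\dim Y_s$ whenever $X_s\neq0$, which is the case for small $s$. This contradicts $\int_0^\infty(\dim X_s-\dim Y_s)\,ds=\tr A=0$.

Hence $\Phi$ attains its minimum at some $A_0$. Put $\tilde\xi_\alpha:=e^{A_0}\xi_\alpha e^{A_0}$. For $B\in\mathcal{S}$, the polar decomposition of $e^{tB}e^{A_0}$ has the form $u_te^{A_t}$ with $u_t$ orthogonal and $A_t\in\mathcal{S}$. Thus $\sum_\alpha|e^{tB}\tilde\xi_\alpha e^{tB}|^2=\Phi(A_t)$ is minimal at $t=0$. Differentiation gives $\tr(B\sum_\alpha\tilde\xi_\alpha^2)=0$. Since $\sum_\alpha\tilde\xi_\alpha^2$ is symmetric and commutes with $H$, it is a scalar. Now let $g(u,v):=\g{e^{-A_0}u}{e^{-A_0}v}$. Then $\xi_\alpha^g=e^{A_0}\tilde\xi_\alpha e^{-A_0}$, so $g$ is balanced.
\end{proof}

\begin{lemma}\label{le:complement}
If $g$ is balanced and $W$ is isotropic of dimension $n/2$, then the $g$-orthogonal complement of $W$ is isotropic.
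\end{lemma}
\begin{proof}
Let $P$ and $P'$ be the $g$-orthogonal projections onto $W$ and its complement, and write $\sum_\alpha(\xi^g_\alpha)^2=-\lambda\,\Id$. We have $P\xi^g_\alpha P=0$. With norms taken with respect to $g$, it follows that
\[
\lambda\tr P=\sum_\alpha|P'\xi_\alpha^gP|^2\;,\qquad
\lambda\tr P'=\sum_\alpha|P\xi_\alpha^gP'|^2+\sum_\alpha|P'\xi_\alpha^gP'|^2\;.
\]
Since $\tr P=\tr P'$ and $|P\xi_\alpha^gP'|=|P'\xi_\alpha^gP|$, we obtain $P'\xi^g_\alpha P'=0$.
\end{proof}

The algebra $\fk=\fh\oplus\fm$ acts irreducibly on $\fp$. The next lemma says that irreducibility survives a change of the inner product.

\begin{lemma}\label{le:irreducible}
Let $g$ be any $H$-invariant inner product. Then $0$ and $\fp$ are the only subspaces which are invariant under both $H$ and $\fm^g$.
\end{lemma}
\begin{proof}
Put $C:=-\sum_\alpha\xi_\alpha^2$. This is the difference of the Casimir operators of $\fk$ and $\fh$ on $\fp$, and the first of these is a scalar. Hence $C$ commutes with every endomorphism which commutes with $\fh$.

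Let $E$ be the $g$-orthogonal projection onto an invariant subspace. It commutes with $H$ and $\fm^g$. The latter means that $\xi E=E^T\xi$ for $\xi\in\fm$, where the transpose refers to the original inner product. Write $E=B+A$ with $B$ symmetric and $A$ skew. Both commute with $H$, hence with $C$, and $[\xi,B]=-(\xi A+A\xi)$ for $\xi\in\fm$. As $[\xi,B]$ is symmetric,
\[
\sum_\alpha|[\xi_\alpha,B]|^2=-\sum_\alpha\tr\big([\xi_\alpha,B](\xi_\alpha A+A\xi_\alpha)\big)=\tr\big(C(BA-AB)\big)=0\;.
\]
So $B$ commutes with $\fk$ and is a scalar. Then $E$ is normal and idempotent, hence symmetric. Thus $E=B$ is $0$ or $\Id$.
\end{proof}

\section{Immersions with isotropic normal spaces}\label{s:normal}
We begin with linear algebra. Let $V=W\oplus W^\bot$ be a Euclidean space. Call an endomorphism \emph{even} if it preserves the two summands and \emph{odd} if it interchanges them. Let $x\mapsto b_x$ be a linear map from $W$ to the odd skew endomorphisms such that $b(x,y):=b_xy$ is symmetric in $x,y\in W$. Let $\fz(b)$ be the space of odd skew endomorphisms which commute with all $b_x$, and put $V_1:=\sum_xb_x(V)$. The first step of the following proof is the classical argument which shows that quaternionic submanifolds are totally geodesic~\cite{Gr}.

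\begin{lemma}\label{le:Clifford}
\begin{enumerate}
\item $V_1$ is $\fz(b)$-invariant. For $\xi,\eta,\xi',\eta'\in\fz(b)$, the commutators $[\xi\eta,\xi'\eta']$ and $[\xi^2,\eta]$ vanish on $V_1$.
\item Let $\fa\subset\fz(b)$ be a subspace and let $F\neq0$ be an $\fa$-invariant subspace of $V_1$. If $\xi^2|F$ is a negative multiple of the identity for each non-zero $\xi\in\fa$, then $\dim\fa\leq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a): We have $V_1=W_1\oplus U$, where $U:=\spann b(W,W)$ and $W_1$ is the orthogonal complement in $W$ of $W_0:=\{y\in W\mid b(W,y)=0\}$. Every endomorphism which commutes with all $b_x$ preserves $V_1$. If $a$ is such an endomorphism and is even, then $b(x,ay)=a\,b(x,y)=b(ax,y)$. For two of them, $a$ and $a'$, it follows that
\[
aa'\,b(x,y)=b(ax,a'y)=a'a\,b(x,y)\;.
\]
So $[a,a']$ vanishes on $U$, and therefore it maps $W$ into $W_0$. It also preserves $W_1$, so it vanishes on $V_1$. This applies to $a=\xi\eta$ and $a'=\xi'\eta'$.

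For $\eta\in\fz(b)$ and $x,y,z\in W$ we have $\g{\eta x}{b_yz}=-\g{\eta b_yx}{z}=\g{\eta z}{b_yx}$. Thus the form $\g{\eta x}{b(y,z)}$ is totally symmetric. With the symmetric even endomorphism $a:=\xi^2$ we get
\[
\g{\eta ax}{b(y,z)}=\g{\eta y}{b(ax,z)}=\g{\eta y}{b(x,az)}=\g{\eta x}{b(y,az)}=\g{a\eta x}{b(y,z)}\;.
\]
Hence $[a,\eta]W\perp U$. Since $[a,\eta]$ is odd and symmetric and preserves $V_1$, it vanishes on $V_1$.

For (b): The equation $\xi^2|F=-q(\xi)\Id$ defines a positive definite quadratic form $q$ on $\fa$. Three $q$-orthonormal elements $\xi_1,\xi_2,\xi_3$ would anticommute on $F$. Then $\xi_1\xi_2$ and $\xi_1\xi_3$ would be invertible and anticommute on $F$, contrary to~(a).
\end{proof}

\begin{proposition}\label{p:key}
Let $N$ be irreducible, let $f$ be not totally geodesic, and let $\fh$ be a subalgebra with $\hol(f^*TN)\subset\fh\subsetneq\fk$. Suppose that there is an $H$-invariant inner product $g$ such that the $g$-orthogonal complement of every $W_\tau$ is isotropic. Then one of the following holds:
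\begin{enumerate}
\item $N$ is Hermitian, $f$ is Lagrangian and $\fm=\R J$.
\item $N$ is quaternionic, $f$ is totally complex and $\fm=\spann\{J,K\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
First step. We show that each $(\xi^g)^2$ is a scalar and that $\dim\fm\leq2$.

Choose $p$ with $h_p\neq0$ and identify $T_{f(p)}N$ with $\fp$ by some $\tau\in\T$. Put $W:=W_\tau$ and let $P'$ be the $g$-orthogonal projection onto the complement of $W$. Given $x\in W$, take a curve $c$ with $\dot c(0)=x$ and transport $T_{c(t)}M$ back to $p$. This gives subspaces $W(t)$ of the form $W_{\tau_t}$. Let $\sigma(t)$ be $-\Id$ on $W(t)$ and $\Id$ on its $g$-orthogonal complement. Both spaces are isotropic, so $\sigma(t)$ anticommutes with $\fm^g$. Hence
\[
b_x:=\tfrac12\,\sigma'(0)\sigma(0)
\]
commutes with $\fm^g$. It is odd and $g$-skew. If $y(t)\in W(t)$ and $y(0)=y$, then $y'(0)\equiv h(x,y)$ modulo $W$. Differentiating $\sigma(t)y(t)=-y(t)$ therefore gives $b_xy=P'h(x,y)$. So $b$ is symmetric and non-zero. Thus Lemma~\ref{le:Clifford} applies to $(\fp,g)$, with $\fm^g\subset\fz(b)$ and $V_1\neq0$.

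Let $\mathcal{B}$ be the associative algebra generated by $\Id$ and $\fm^g$. The subspace
\[
\{v\in\fp\mid[\xi^2,\eta]\,\mathcal{B}v=0\text{ for all }\xi,\eta\in\fm^g\}
\]
contains $V_1$ and is invariant under $H$ and $\fm^g$. By Lemma~\ref{le:irreducible} it equals $\fp$. So the $g$-symmetric endomorphisms $(\xi^g)^2$ are central in $\mathcal{B}$. Their joint eigenspaces are $\fm^g$-invariant. The connected group $H$ permutes these eigenspaces, so it fixes each of them. By Lemma~\ref{le:irreducible} there is only one. Hence $(\xi^g)^2=-q(\xi)\Id$ with an $H$-invariant positive definite quadratic form $q$ on $\fm$, and Lemma~\ref{le:Clifford}~(b) gives $\dim\fm\leq2$. Moreover, every non-zero $\xi^g$ is invertible and odd, so $2m=n$.

Second step. If $\dim\fm=1$, then $\fm$ is central in $\fk$. So $N$ is Hermitian and $\fm=\R J$. Each $W_\tau$ is isotropic of dimension $n/2$, so $f$ is Lagrangian.

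Now let $\dim\fm=2$ and put $I_0:=[\xi_1,\xi_2]$. This element is orthogonal to $\fm$, so it lies in $\fh$. Since $\fh$ acts on $\fm$ by skew maps, $[\fh,I_0]=0$, and $\fq:=\fm+\R I_0$ is an ideal of $\fk$. The center of $\fk$ has dimension at most one, so $I_0\neq0$ and $\fq\cong\su(2)$. As $I_0$ rotates the plane $\fm$, the invariant form $q$ is a multiple of the given inner product. Therefore $(\xi_1^g+\mathrm{i}\,\xi_2^g)^2=0$ on $\fp\otimes\C$.

It follows that the kernel of $\xi_1^g+\mathrm{i}\,\xi_2^g$, which is also the kernel of $\xi_1+\mathrm{i}\,\xi_2$, has dimension at least $n/2$. Now $\xi_1+\mathrm{i}\,\xi_2$ is a root vector of $\fq\otimes\C$. So the dimension of its kernel is the number of irreducible summands of the $\fq$-module $\fp\otimes\C$. No summand is trivial, because $\xi_1$ is invertible. Hence all summands are two-dimensional. Consequently $\fq$ has a basis $I\in\R I_0$, $J,K\in\fm$ which satisfies the quaternionic relations.

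Since $I$ commutes with $H$, it extends to a parallel section along $f$. Isotropy gives $JW_\tau=KW_\tau=W_\tau^\bot$, and hence $IW_\tau=W_\tau$. So $f$ is totally complex.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:main}
\textbf{\boldmath In this section $\fh:=\hol(f^*TN)$.}

\begin{proof}[For Part~(a)]
By~\eqref{eq:AS} and~\eqref{eq:dual} we have $J\in\fm$. Since $J$ commutes with $\fm$, the spaces $W_\tau^\bot=JW_\tau$ are isotropic. So Proposition~\ref{p:key} applies with the original inner product. Its second case is impossible, because $\fm$ contains a central element. Thus $\fm=\R J$ and $\fh=[\fk,\fk]$.
\end{proof}

\begin{proof}[For Part~(b)]
The section $I$ is determined up to sign by $TM$, so it is defined on all of $M$. As it is parallel, $\fh$ lies in the centralizer $\fc=\fq^\bot\oplus\R I$ of $I$. Put $\fn:=\fc\cap\fm$. We assume that $\fn\neq0$ and derive a contradiction.

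Choose $p$ with $h_p\neq0$, identify $T_{f(p)}N$ with $\fp$ by some $\tau\in\T$, and put $W:=W_\tau$. Because $I$ is parallel and preserves $TM$, we have $h(Ix,y)=Ih(x,y)=h(x,Iy)$. Let $\xi\in\fn$, and extend it to a parallel field along a curve through $p$. The tangent spaces along this curve remain isotropic for $\xi$. Differentiating this condition shows that
\[
\Gamma(x,y,z):=\g{\xi x}{h(y,z)}
\]
is totally symmetric on $W$. Hence $\Gamma(Ix,y,z)=\Gamma(x,Iy,z)$. On the other hand $[\xi,I]=0$ gives $\Gamma(Ix,y,z)=-\Gamma(x,Iy,z)$. So $\Gamma=0$.

Fix a non-zero value $\nu$ of $h_p$. We have just seen that $\xi\nu\in W^\bot$. Write $\xi=\xi_0+aI$ with $\xi_0\in\fq^\bot$ and $a\in\R$. Then
\begin{equation}\label{eq:xiJ}
\xi J=J\xi+2aK\;,
\end{equation}
so $\xi J\nu\in W$. But $J\nu\in W$ and $W$ is isotropic, so $\xi J\nu=0$. This holds for all $\xi\in\fn$. Therefore the common kernel $X$ of $\fn$ is non-zero. It is invariant under $\fh\oplus\fn=\fc$, so $X+JX$ is $\fk$-invariant and equals $\fp$.

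Now take $\xi\in\fn$ with $\xi\neq0$. It vanishes on $X$, and by~\eqref{eq:xiJ} it equals $2aI$ on $JX$. Hence $a\neq0$ and $\fp=X\oplus JX$ is an orthogonal sum. For any $\tau\in\T$ and any $w=x+x'\in W_\tau$ with $x\in X$ and $x'\in JX$, isotropy gives
\[
0=\g{\xi w}{Iw}=2a\,|x'|^2\;.
\]
Thus $W_\tau=X$ for all $\tau$, and $f$ is totally geodesic. This is the desired contradiction.
\end{proof}

\begin{proof}[For Part~(c)]
Suppose that $\fh\neq\fk$. If $2m>n$, let $X$ be as in Lemma~\ref{le:shrunk}. Since $f$ is not totally geodesic, the $W_\tau$ do not all coincide, so $\dim\fm X<n-m$. Then $\Sigma:=(\fm X)^\bot$ has the required properties by Lemma~\ref{le:Sigma}.

Let $2m=n$. If there were a balanced inner product, then $f$ would be Lagrangian or totally complex by Lemma~\ref{le:complement} and Proposition~\ref{p:key}. So Lemma~\ref{le:scaling} provides an $H$-invariant isotropic $X\neq0$ with $\dim\fm X\leq\dim X$. As $\fm X\perp X$, we have $\dim\fm X\leq n/2$. Again Lemma~\ref{le:Sigma} yields $\Sigma$.
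\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:index}]
$N$ has an involutive isometry which fixes $f(o)$ and whose differential is not $\pm\Id$~\cite[Prop.~2.4]{BOR}. Both eigenspaces are curvature invariant, so $i(N)\leq n/2$. Hence $2m>n$ in both cases of the corollary. By the definition of the index there is no curvature invariant $\Sigma$ with $m<\dim\Sigma<n$. So Theorem~\ref{th:main} gives $\fh=\fk$ unless $f$ is totally geodesic. If $f$ is totally geodesic and $n-m<i(N)$, then $m=n$, and again $\fh=\fk$.
\end{proof}

\section{The extrinsic holonomy Lie algebra of a full immersion}\label{s:full}
\begin{lemma}\label{le:commute}
Let $N$ be irreducible, let $\Sigma\subsetneq\fp$ be curvature invariant and $\hol(f^*TN)$-invariant, and let $\pi$ be the orthogonal projection onto $\Sigma^\bot$.
\begin{enumerate}
\item $R(W_\tau\cap\Sigma,\pi W_\tau)=0$ for all $\tau\in\T$.
\item If $f$ is full, then $\pi W_\tau\neq0$ for some $\tau$.
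\end{enumerate}
\end{lemma}
\begin{proof}
For (a): The stabilizer $\fh'$ of $\Sigma$ in $\fk$ contains $\hol(f^*TN)$ and $R(\Sigma,\Sigma)$. For $x\in W_\tau\cap\Sigma$ and $w\in W_\tau$ we thus have $R(x,\pi w)=R(x,w)-R(x,w-\pi w)\in\fh'$. By~\eqref{eq:dual}, this element is also orthogonal to $\fh'$.

For (b): Otherwise the development of every curve $f\circ c$ with $c(0)=o$ lies in $\Sigma$. Then $f(M)$ lies in the totally geodesic submanifold $\exp(\Sigma)$. This is the usual reduction of the codimension, cf.~\cite{DV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full}]
Suppose that $\hol(f^*TN)\neq\fk$. Then $m<n$, so the full immersion $f$ is not totally geodesic. Let $\Sigma$ be given by Theorem~\ref{th:main}~(c), and choose $\tau$ with $Y:=\pi W_\tau\neq0$.

Assume first that $\dim\Sigma>m$, which we can arrange if $2m>n$. Then $W_\tau\cap\Sigma\neq0$. The space $X:=\{x\in\Sigma\mid R(x,Y)=0\}$ is curvature invariant, by the Bianchi identity and the derivation property as in Lemma~\ref{le:product}. It contains $W_\tau\cap\Sigma$ by Lemma~\ref{le:commute}, and $Y\subset Z(X)$. So $X\oplus Z(X)$ is tangent to a totally geodesic submanifold which is locally a product and has dimension at least
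\[
\dim(W_\tau\cap\Sigma)+\dim Y=m\;.
\]
This is excluded by hypothesis in case~(a). It is also impossible in rank 1, where the sectional curvature never vanishes.

There remains the case that $N$ has rank 1 and $\dim\Sigma=m=n/2$. Here $m\geq2$, since curves in surfaces are Lagrangian. By Wolf's classification~\cite{Wo}, the totally geodesic submanifolds of half dimension are
\[
\mathrm{S}^l\subset\mathrm{S}^{2l},\quad
\R\mathrm{P}^l\subset\C\mathrm{P}^l\subset\mathbb{H}\mathrm{P}^l,\quad
\C\mathrm{P}^l\subset\C\mathrm{P}^{2l},\quad
\mathbb{H}\mathrm{P}^l\subset\mathbb{H}\mathrm{P}^{2l},\quad
\mathrm{S}^8,\,\mathbb{H}\mathrm{P}^2\subset\mathbb{O}\mathrm{P}^2
\]
and their non-compact duals. In each case $\Sigma^\bot$ is curvature invariant too.

We now apply Section~\ref{s:isotropic} with $\fh$ the stabilizer of $\Sigma$ in $\fk$. It contains $R(\Sigma,\Sigma)$ and $R(\Sigma^\bot,\Sigma^\bot)$. So it acts irreducibly on $\Sigma$ and on $\Sigma^\bot$, and $\fm$ interchanges these spaces. Therefore $\sum_\alpha\xi_\alpha^2$ is a scalar on each of them, and its two traces agree. As the dimensions agree too, the original inner product is balanced. By Lemma~\ref{le:complement} and Proposition~\ref{p:key}, $f$ is Lagrangian or totally complex, a contradiction.
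\end{proof}

\begin{proof}[Proof of Example~\ref{ex:sharp}]
For (a): By Calabi~\cite{Ca}, $f$ has a horizontal lift to the twistor space $\mathrm{SO}(7)/\mathrm{U}(3)$. In other words, $f^*TN$ carries a parallel orthogonal complex structure, so $\hol(f^*TN)\subset\fu(3)$. Let $\Sigma$ be an invariant subspace. For a basis $x,y$ of $W_\tau$, the endomorphism $R(x,y)$ has rank two and image $W_\tau$. So $W_\tau\subset\Sigma$ or $W_\tau\subset\Sigma^\bot$. By continuity along curves, the same alternative holds for all $\tau$. Lemma~\ref{le:commute}~(b) now shows that $\Sigma$ is $0$ or $\fp$.

For (b): Let $e:\R\to\mathrm{S}^{k+l-1}$ be a small circle of unit speed. Put
\[
M:=\{(t,E)\in\R\times\mathrm{G}^+_k(\R^{k+l})\mid e'(t)\in E\subset e(t)^\bot\}\;,\qquad f(t,E):=E\;.
\]
Then $m=1+(k-1)(l-1)$ and $2m-n=(k-2)(l-2)>0$. We have $T_EN=\mathrm{Hom}(E,E^\bot)$. If $\varphi$ is the image of a tangent vector $v$ of $M$, then $\g{\varphi(e')}{e}=-dt(v)$. As $f$ embeds each slice $t=\mathrm{const}$, it is an immersion. Since $e'\in E$, the section $e$ of $E^\bot$ is parallel along $f$. Hence $\mathrm{Hom}(E,E^\bot\cap e^\bot)$ is a proper parallel subbundle of $f^*TN$, and $\hol(f^*TN)\neq\fk$.

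Put $L_t:=\{e(t),e'(t)\}^\bot$. The slice at $t$ is a totally geodesic copy of $\mathrm{G}^+_{k-1}(L_t)$, and its transvections generate $\mathrm{SO}(L_t)$. So a complete totally geodesic submanifold which contains $f(M)$ is invariant under all $\mathrm{SO}(L_t)$. The $L_t$ meet pairwise non-trivially, and they span $\R^{k+l}$ because $e$ is not a great circle. Hence these groups generate $\mathrm{SO}(k+l)$, and $f$ is full.
\end{proof}

\section{The extrinsic holonomy Lie algebra of a parallel immersion}\label{s:parallel}
\textbf{\boldmath In this section $f$ is parallel and $N$ may be reducible.} We extend each $h_x$ by zero on $V^\bot$. The starting point is the following fact from~\cite{JR} and~\cite[Sec.~3]{J1}. Let $c$ be a curve with $c(0)=o$. Let $\mu(t)$ be the displacement from $o$ to $c(t)$ with respect to $\nabla^M\oplus\nabla^\bot$, followed by the $\nabla^N$-displacement back to $o$. Then
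\begin{equation}\label{eq:mu}
\mu'(t)=\mu(t)\circ h_{x(t)}\;,\qquad\mu(0)=\Id\;,
\end{equation}
where $x(t)\in W$ is the $\nabla^M$-displacement of $\dot c(t)$ to $o$. This follows at once from the equations of Gau{\ss} and Weingarten and the parallelity of $h$. The spaces $W_\tau$ are exactly the spaces $\mu(t)W$.

\begin{proof}[Proof of Theorem~\ref{th:parallel}]
For (a): Let $\mathcal{D}\subset\Lambda^2V=\so(V)$ be the sum of all $\Lambda^2W_\tau$. By~\eqref{eq:AS} it suffices to show that $\mathcal{D}=\fz^\bot$. By~\eqref{eq:mu}, each $\mu(t)$ commutes with $\fz$. Since $\Lambda^2W\subset\so(V)_+\subset\fz^\bot$, we get $\mathcal{D}\subset\fz^\bot$.

Conversely, along short broken geodesics $\mu$ takes the values $\exp(h_x)\exp(h_y)\exp(h_z)$ for all small $x,y,z\in W$. By differentiation, $\mathcal{D}$ contains $\Lambda^2W$ and its images under all products of at most three of the maps $\mathrm{ad}(h_x)$. As in~\cite[Sec.~3.1]{J1}, the symmetry of $h$ gives
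\[
\mathrm{ad}(h_x)\,\mathrm{ad}(h_y)(x\wedge y)\equiv h(x,x)\wedge h(y,y)\mod\Lambda^2W\;.
\]
The elements on the right span $\Lambda^2U$. So $\mathcal{D}$ contains $\so(V)_+$ and $[h_x,\so(V)_+]$ for all $x\in W$. If $\xi\perp\mathcal{D}$, then $\xi$ is odd, and $[h_x,\xi]$ is even and orthogonal to $\so(V)_+$. Thus $\xi\in\fz$.

For (b): The restriction map is surjective, because $\osc f$ is a parallel subbundle. Suppose that $\eta\in\hol(f^*TN)$ vanishes on $V$. By (a), $\eta=\sum_jR(u_j,v_j)$ with $u_j,v_j\in V$. Denote the components in an irreducible de~Rham factor of $N$ by a prime. Then $\eta'=\sum_jR(u_j',v_j')$ and $\eta'u_j'=0$. So~\eqref{eq:dual} gives $(\eta',\eta')=\pm\sum_j\g{\eta'u'_j}{v'_j}=0$. Hence $\eta=0$.

For (c): We apply Lemma~\ref{le:Clifford} with $b=h$. Here $V=W_0\oplus V_1$. For $y\in W_0$ and $\xi\in\fz$, the vector $\xi y\in U$ is annihilated by all $h_x$, so $\xi y=0$. Thus the squares $\xi^2$ commute with $\fz$ on all of $V$.

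Let $F_1,\dots,F_r\subset V_1$ be their joint eigenspaces other than the common kernel. The projections onto the $F_i$ are even and commute with $\fz$ and with all $h_x$. Hence $\fz=\bigoplus_i\fz_i$, where $\fz_i\neq0$ consists of the elements which vanish on $F_i^\bot$. Lemma~\ref{le:Clifford}~(b) gives $\dim\fz_i\leq2$. The non-zero elements of $\fz_i$ are odd and invertible on $F_i$, so $2\dim(W\cap F_i)=\dim F_i$. If $\dim\fz_i=2$, then a product of two of them is a complex structure on $W\cap F_i$. In both cases $\dim\fz_i\leq\dim(W\cap F_i)$, and so $\dim\fz\leq m$.

The holonomy group of $\nabla^M\oplus\nabla^\bot$ is connected and preserves $h$, so it preserves each $W\cap F_i$. If $M$ is locally irreducible and $\fz\neq0$, it follows that $W\subset F_1$. As $F_1$ is invariant under all $h_x$, we get $F_1=V$. Thus $r=1$ and $\dim U=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1-full}]
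Suppose that $\fh:=\hol(f^*TN)\neq\fk$. Then $m<n$, so the 1-full immersion $f$ is not totally geodesic. We have $\Lambda^2U\subset\fz^\bot$. So Theorem~\ref{th:parallel}~(a), applied at every point of $M$, shows that all $W_\tau^\bot$ are isotropic. The first assertion now follows from Proposition~\ref{p:key}.

Let $N$ be $\mathrm{S}^4$ or $\mathrm{H}^4$, of curvature $\kappa$, and let $M$ be a full parallel surface. It is 1-full by reduction of the codimension. So $\fh=\so(4)$ unless $f$ is totally complex, in which case $\fh=\fu(2)$ by Theorem~\ref{th:main}~(b).

Assume that $f$ is totally complex. Take a unit tangent vector $x$, and put $y:=Ix$ and $\rho:=|h(x,x)|>0$. Then $h(x,y)=Ih(x,x)$ and $h(y,y)=-h(x,x)$. The equations of Gau{\ss} and Ricci give
\[
R^M(x,y)=-(\kappa-2\rho^2)\,I\;,\qquad R^\bot(x,y)=-2\rho^2\,I\;.
\]
Since $h$ is parallel, $R^\bot(x,y)h(x,x)=2h(R^M(x,y)x,x)$, which means $\kappa=3\rho^2$. So $N=\mathrm{S}^4$, and the pair $(T_oM,h_o)$ is unique up to an isometry. The Veronese surface is parallel, full and superminimal, so it realizes this pair. A parallel submanifold is determined by its tangent space and second fundamental form at one point~\cite{St}. Hence $f(M)$ is an open part of a Veronese surface.
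\end{proof}

\end{document}
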